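# Existence and uniqueness of the radial bound states of the fractional bag model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the localized solutions of the radial Dirac system with singular nonlinearity $p|\overline\psi\psi|^{p-1}$. For every $p\in(0,1)$, every frequency $\Omega>m\ge0$ and every $k\ge0$, there is exactly one localized solution with $k$ nodes, up to sign. It has compact support, and there are no other nonzero localized solutions. Excited states were previously known to exist only for $p<0.0174$ and large $\Omega/m$. Uniqueness comes from a change of variables that makes the system cooperative.

## 1. Introduction

The fractional bag model of Mathieu and Saly [10] is the equation

$$i\sum_{\mu=0}^3\gamma^\mu\partial_\mu\psi-m\psi-F(\overline\psi\psi)\psi=0,\qquad F(s)=p|s|^{p-1}\ (s\ne0),\quad F(0)=0,$$

with $0<p<1$. In spherical coordinates, consider standing waves

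$$\psi=e^{-i\Omega x^0}\big(v(r),\,0,\,iu(r)\cos\vartheta,\,iu(r)e^{i\varphi}\sin\vartheta\big)^T.$$

The equation reduces to the case $n=3$ of

$$u'+\frac{n-1}{r}u=(\Omega-M)v,\qquad v'=-(\Omega+M)u,\qquad M=m+F(v^2-u^2).\tag{1}$$

We allow any real $n>1$ and any $m\ge 0$.

A *solution* is a continuous real pair $w=(u,v)$ which, outside a finite set, is locally absolutely continuous and satisfies (1) almost everywhere. This includes Carathéodory solutions and the "solutions in the extended sense" of [6]. A *bound state* is a solution $w\not\equiv0$ on $[0,\infty)$ with $u(0)=0$ and $w(r)\to0$ as $r\to\infty$. A *node* is a radius at which $v=0$ and $u\neq0$.

### Previous results

The following results are for $n=3$ and $m>0$.

* Balabane, Cazenave and Vázquez [1] proved that a compactly supported bound state without nodes exists for every $p\in(0,1)$ and $\Omega>m$.
* Mathieu [9] found excited states numerically. Le Treust [6, Theorem 1.1] proved that a compactly supported bound state with $k$ nodes exists for every $k$, provided $p<\overline p\approx0.01736$ and $\Omega>\Omega_p$. The threshold $\Omega_p$ constructed there exceeds $53m$.

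I know of no later extension of this range, and of no uniqueness result for (1), even for $k=0$.

For scalar equations, uniqueness with a prescribed number of nodes was obtained recently. Tang [12] proved it for superlinear powers. His method was extended to sublinear powers by Zhang and Zhang [13] and to the logarithmic nonlinearity by Liu, Sun and Zou [8]. Lewin and Rota Nodari [7] proved uniqueness of the ground state for a scalar equation arising as a nonrelativistic limit of a Dirac model. These theorems do not apply to (1).

### The result

**Theorem.** *Let $n>1$, $0<p<1$ and $\Omega>m\ge0$.*

**(a)** *For each integer $k\ge0$ there is exactly one bound state $w_k=(u_k,v_k)$ with $k$ nodes and $v_k(0)>0$. Every bound state equals $\pm w_k$ for some $k$.*

**(b)** *The values $x_k=v_k(0)$ increase strictly to infinity. Put $x_{-1}=0$. If $x_{k-1}<x<x_k$, the solution with $w(0)=(0,x)$ is unique and global, has exactly $k$ nodes, and stays bounded away from the origin.*

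**(c)** *The support of $w_k$ is an interval $[0,R_k]$, and*

$$\frac{2n+k\pi}{4\Omega}<R_k\le\frac{n-1+(2k+1)\pi}{(1-p)(\Omega-m)}.$$

*The function $w_k$ is absolutely continuous, and is $C^1$ away from $2k+1$ radii. As $r\uparrow R_k$,*

$$|w_k(r)|^2\sim\Big(\Omega-\frac{n-1}{2R_k}\Big)^{-1}\big[2(1-p)(R_k-r)\big]^{p/(1-p)}.$$

Thus both restrictions in [6, Theorem 1.1] are removed, and existence is strengthened to a complete classification. The uniqueness statement concerns the radial system (1); we make no claim about spinors of other forms.

The threshold $\Omega=m$ is sharp: there is no bound state when $|\Omega|\le m$. Indeed, in that case

$$(r^{n-1}uv)'=r^{n-1}\big[(\Omega-M)v^2-(\Omega+M)u^2\big]\le0.$$

So $uv\le0$, and $(v^2)'=-2(\Omega+M)uv\ge0$. Decay forces $v\equiv0$, and then $u\equiv0$.

### Method

We use the polar angle of $w$ as the independent variable. The singularity on $\{|u|=|v|\}$ then becomes an integrable coefficient, so the regularization in [6] is unnecessary. Existence follows by the shooting scheme of Balabane, Dolbeault and Ounaies [2], also used in [6], with the energy of [1].

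The main new step is Lemma 7. It shows that $|w|^2$ and a suitably weighted Pohozaev function satisfy a cooperative system, so that Kamke's comparison argument [5] applies. Comparing weighted energies of two solutions at equal values of a state variable goes back to Peletier and Serrin [11]; see also [4] for nodal solutions. Lemma 5 is a Dirac counterpart of a Pohozaev monotonicity property in the scalar theory ([12], [8, Lemma 2.7]).

From now on the hypotheses of the theorem are in force.

## 2. Identities and the Cauchy problem

Set

$$\kappa=\frac{n-1}2,\qquad r_*=\frac n{2\Omega}>\frac\kappa\Omega,\qquad a=(1-p)(\Omega-m),$$

$$s=v^2-u^2,\qquad \rho=u^2+v^2,\qquad G=\operatorname{sgn}(s)|s|^p,\qquad g=(1-p)G.$$

We use the energy $H$, the normalized Pohozaev function $K$, and three auxiliary functions:

$$H=\tfrac12(\Omega\rho-ms-G),\qquad K=H-\frac{\kappa uv}r,$$

$$D=2H+g,\qquad E=2K+g,\qquad B=D-\frac{nuv}r.$$

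They satisfy

$$D=\Omega\rho-Ms=2pH+(1-p)(\Omega\rho-ms),\qquad B=E-\frac{uv}r,\qquad nE-D=2\kappa B.\tag2$$

In particular,

$$H\ge0\quad\Longrightarrow\quad D\ge a\rho.\tag3$$

Also, $H\to\infty$ as $\rho\to\infty$, and $H>0$ when $s\le0$ and $w\ne0$. On the axis $u=0$, we have $H<0$ exactly when $0<|v|<v_*$, where $v_*=(\Omega-m)^{-1/(2-2p)}$.

Consider a solution on an interval where $r>0$ and $w\neq0$. Write $v=\sqrt\rho\cos\theta$ and $u=\sqrt\rho\sin\theta$, with $\theta$ continuous. Then

$$s'=4u\Big(\frac{\kappa u}r-\Omega v\Big),\qquad \theta'=\omega:=\frac E\rho=\Omega-M\cos2\theta-\frac\kappa r\sin2\theta.\tag4$$

Both right sides are continuous, so $s$ and $\theta$ are $C^1$. Every zero of $s$ with $r\ne\kappa/\Omega$ is simple. Near such a zero $F(s)$ is integrable, and $w$ and $G$ are absolutely continuous. From $\rho'=-4Muv-4\kappa u^2/r$ and $(uv)'=\Omega s-M\rho-2\kappa uv/r$ we obtain

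$$H'=-\frac{2\kappa}r(\Omega+M)u^2=-\frac{2\kappa}r|uv'|,\tag5$$

$$rK'=-\kappa B,\qquad (r^nK)'=r^{n-1}(H-\kappa g).\tag6$$

So $H$ is nonincreasing, by continuity also across $r=\kappa/\Omega$. If $H$ is constant on an interval, then $u=0$ and $v$ is constant there.

Wherever $\omega>0$, system (1) is equivalent to

$$\frac{dr}{d\theta}=\frac1\omega,\qquad \frac{d\rho}{d\theta}=f:=-\frac{2\rho}{\omega}\Big[M\sin2\theta+\frac\kappa r(1-\cos2\theta)\Big],\tag7$$

with $M=m+p\rho^{p-1}|\cos2\theta|^{p-1}$ for almost every $\theta$.

**Lemma 1.** *For each $x>0$ there is a unique maximal nonvanishing solution with $w(0)=(0,x)$. It is bounded, and its domain $[0,R(x))$ satisfies $R(x)>r_*$. Moreover:*

1. *On $(0,r_*]$ we have $s>0$ and $u/v<r/r_*$. On $[0,r_*/2]$ we have $s\ge e^{-n}x^2$.*
2. *If $R(x)<\infty$, then $w(r)\to0$ as $r\uparrow R(x)$.*
3. *If $r_0<R(x)$, then $r_0<R(y)$ for $y$ near $x$, and the solutions converge uniformly on $[0,r_0]$ as $y\to x$.*

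*Proof.* Near $r=0$, the contraction principle applies to

$$u(r)=r^{-2\kappa}\int_0^r\tau^{2\kappa}(\Omega-M)v\,d\tau,\qquad v(r)=x-\int_0^r(\Omega+M)u\,d\tau.$$

It gives existence, uniqueness and continuous dependence. Every nonvanishing continuation is bounded, because $H$ is nonincreasing.

Let $[0,r_1)$ be the maximal interval on which the solution exists with $s>0$. There $t=u/v\in(-1,1)$ satisfies

$$(r^{2\kappa}t)'=r^{2\kappa}\big[\Omega(1+t^2)-M(1-t^2)\big]<2\Omega r^{2\kappa}.$$

Hence $r^{2\kappa}(r/r_*-t)$ increases strictly from $0$. By (4), with $t_+=\max(t,0)$,

$$\frac{s'}s\ge-\frac{4\Omega t_+}{1-t_+^2}.$$

If $r_1\le r_*$, then $\sup t<1$, so $s$ is bounded away from zero on $[0,r_1)$. This contradicts maximality, so $r_1>r_*$. On $[0,r_*/2]$ we have $t<1/2$, hence $s'/s\ge-8\Omega/3$. This proves statement 1.

Where $r>0$ and $s\ne0$, system (1) is smooth. At a point with $r>r_*$, $s=0$ and $w\ne0$, we have $\omega\ge\Omega-\kappa/r>0$, so we can use (7) nearby. The right sides of (7) and their derivatives in $(r,\rho)$ are locally bounded by a multiple of $|\cos2\theta|^{p-1}$, which is integrable. Carathéodory's theorem [3, Chapter 2] and Gronwall's inequality give local existence, uniqueness and continuous dependence. Since $dr/d\theta$ is locally bounded above and below by positive constants, these properties transfer to the variable $r$, with a locally uniform existence time.

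Patching gives the maximal solution and statement 3. If $R(x)<\infty$, a nonzero limit point of $w$ at $R(x)$ would allow a continuation. This proves statement 2. ∎

We normalize $\theta(0)=0$. The integral equation gives

$$\theta'(0)=\frac{D}{n\rho}\Big|_{r=0}.\tag8$$

Put

$$\theta_k=k\pi+\frac\pi4,\qquad L_k=\frac{n-1+(2k+1)\pi}{a}.$$

**Lemma 2.** *The solutions of Lemma 1 have the following properties.*

1. *If $\theta(r)\in\frac\pi4\mathbb Z$, and either $\theta(r)\notin\pi\mathbb Z$ or $H(r)\ge0$, then $\theta'(r)>0$. In particular, $\theta>-\pi/4$.*
2. *If $H(r)\ge0$ and $\theta(r)\le\theta_k$, then $r\le L_k$.*
3. *There is $c_0>0$, independent of $x$ and $j\ge1$, such that $\theta(r_1)=j\pi-\pi/2$, $\theta(r_2)=j\pi$ and $H(r_2)\ge0$ imply $H(r_1)-H(r_2)\ge c_0/L_j$.*

*Proof.* At odd multiples of $\pi/4$ we have $r>r_*$, so $\theta'\ge\Omega-\kappa/r>0$. At odd multiples of $\pi/2$ we have $\theta'=\Omega+M$. At multiples of $\pi$, use (3) together with (4) or (8). This proves statement 1.

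If $H(r)\ge0$, then $H\ge0$ on $[0,r]$. By (3), $\theta'(\tau)\ge a-\kappa/\tau\ge a/2$ for $2\kappa/a\le\tau\le r$. Since $\theta>-\pi/4$, we get $r\le(2\kappa+2\theta(r)+\pi/2)/a$. This proves statement 2.

In statement 3 we have $r_1<r_2\le L_j$, $v(r_1)=0$ and $|v(r_2)|\ge v_*$. By compactness there is $u_*>0$ such that $H\ge0$ and $v_*/3\le|v|\le2v_*/3$ imply $|u|\ge u_*$. By (5), the energy loss is at least $2\kappa u_*v_*/(3L_j)$. ∎

## 3. Existence

**Lemma 3.** *Up to sign, the bound states are exactly the solutions of Lemma 1 with $R=R(x)<\infty$, extended by zero. For each of them $H>0$ on $[0,R)$, and there is $k\ge0$ such that $\theta<\theta_k$ and $\theta(r)\to\theta_k$ as $r\uparrow R$. The number of nodes is $k$.*

*Proof.* If $R(x)<\infty$, extension by zero gives a bound state by Lemma 1.

Conversely, let $w$ be a bound state. Suppose that $\{w\ne0\}$ has a component $(\alpha,\beta)$ with $w(\alpha)=0$ and $\beta\le\infty$. Then $H$ tends to zero at both ends, so it is constant. Hence $w$ is constant on this component, a contradiction. Thus, up to sign, $v(0)=x>0$ and $\{w\neq0\}=[0,R(x))$. The same argument shows that $H>0$ on this interval.

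Whenever $\theta\in\pi\mathbb Z$, we have $|v|>v_*$. Since $w\to0$, the angle eventually avoids $\pi\mathbb Z$, so it is bounded. Lemma 2(2) gives $R<\infty$. By Lemma 2(1), for $r$ near $R$ the angle stays in one interval $(j\pi/4,(j+1)\pi/4)$ with $j\ge0$.

If $s<0$ there, then $2K\ge(\Omega-\kappa/r)\rho>0$, and $(r^nK)'>0$ by (6). This contradicts $K\to0$. If $s>0$ and $uv<0$, then $s'>0$ by (4), which contradicts $s\to0$.

Therefore $\theta\in(k\pi,\theta_k)$ near $R$, for some $k\ge0$. There $H>0$ gives $(\cos2\theta)^p<\Omega\rho^{1-p}\to0$, so $\theta\to\theta_k$. By Lemma 2(1), $\theta<\theta_k$ throughout, and each of the $k$ odd multiples of $\pi/2$ in $(0,\theta_k)$ is attained exactly once. ∎

Let $\mathcal I_k$ be the set of $x>0$ that give a bound state with $k$ nodes. Let $\mathcal O_k$ be the set of $x>0$ for which $\theta$ takes the value $\theta_k$ in $(0,R(x))$.

**Proposition 4.** *The set $\mathcal O_k$ is open, lies in $(v_*,\infty)$, and contains all large $x$. Its boundary lies in $\mathcal I_k$. In particular, $\mathcal I_k\neq\emptyset$.*

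*Proof.* Openness follows from Lemmas 1(3) and 2(1). At the radius where $\theta=\theta_k$ we have $H>0$. Hence $x>v_*$, and this radius is at most $L_k$.

Put $L=L_k+r_*$. In this paragraph the $c_i$ are positive constants independent of $x$. Since $p<1$, we have $H-\kappa g\ge c_1\rho-c_2$. Integrating (6) and using Lemma 1(1), we obtain

$$r^nK\ge c_3x^2-c_4\qquad\text{for } r_*/2\le r\le L,\quad r<R(x).$$

In the same range $r^nK\le c_5(1+\rho)$. So $\rho\to\infty$ uniformly in this range as $x\to\infty$. For large $x$, Lemma 1(2) gives $R(x)>L$, and moreover $H(L)>0$. By Lemma 2(2), $\theta(L)>\theta_k$, so $x\in\mathcal O_k$.

Now let $x\in\partial\mathcal O_k$. Since $x\notin\mathcal O_k$, its angle stays below $\theta_k$. If $R(x)>L_k$, then all nearby solutions have $\theta<\theta_k$ on $[0,L_k]$, so none comes from $\mathcal O_k$. This is impossible. Hence $R(x)\le L_k$, and $x\in\mathcal I_j$ for some $j\le k$.

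Suppose $j<k$. At some $r_0$ close to $R(x)$ we have

$$H(r_0)<c_0/L_k,\qquad \theta(r_0)<k\pi-\pi/2.$$

The same inequalities hold for some nearby $y\in\mathcal O_k$. That solution later passes the angles $k\pi-\pi/2$ and $k\pi$ with positive energy, contradicting Lemma 2(3). So $j=k$. ∎

## 4. Monotonicity along bound states

In this section $w$ is a bound state with $v(0)>0$, with $k$ nodes and with support $[0,R]$.

**Lemma 5.** *On $(0,R)$ we have $B>0$. Consequently $K$ is positive and decreasing, and $E>D/n>0$. The angle $\theta$ is a $C^1$ diffeomorphism from $(0,R)$ onto $(0,\theta_k)$.*

*Proof.* If $uv\le0$, then $B\ge D>0$. If $s\le0$, then $r>r_*$ and $D\ge\Omega\rho>n|uv|/r$, so again $B>0$.

It remains to consider a maximal interval $(\alpha,\beta)$ on which $s>0$ and $uv>0$. The function $b=r^nB$ is smooth there and extends continuously to $[\alpha,\beta]$. It is nonnegative at both endpoints, by the previous paragraph and because $b(0)=b(R)=0$.

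Put $q=u/(rv)$. We have $0<q<1/r_*$, by Lemma 1(1) if $r\le r_*$ and by $u/v<1$ otherwise. Hence

$$s'=4uv(\kappa q-\Omega)<0,$$

so $F=F(s(r))$ has positive derivative. Also, $(u/v)'=E/v^2$ gives $rq'=B/v^2$.

By (6), $\kappa b=nr^nK-r^n(H-\kappa g)$, and therefore $\kappa b'=-r^n(H-\kappa g)'$. Using (4) and (5), we find

$$b'=2r^{n-1}u^2F\,J,\qquad J=1+\frac{\Omega+m}F+2(1-p)\Big(\kappa-\frac\Omega q\Big).$$

Suppose $b\le0$ somewhere in $(\alpha,\beta)$. Then $b$ has an interior minimum with $b\le0$. At this point $J=0$ and $q'\le0$, so $J'<0$. Thus $b''<0$, which is impossible at a minimum.

So $B>0$. The other assertions follow from (2), (3), (4), (6) and $K(R)=0$. ∎

**Lemma 6.** *Put $\lambda=\Omega-\kappa/R>0$ and $\ell=2(1-p)(\Omega R-\kappa)$. As $r\uparrow R$,*

$$\frac K\rho\to0,\qquad\frac H\rho\to\frac\kappa{2R},\qquad\omega\to(1-p)\lambda,\qquad \rho\sim\lambda^{-1/(1-p)}(\cos2\theta)^{p/(1-p)}.\tag9$$

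*Moreover, $\ell\ge1$.*

*Proof.* Near $R$, the function $g$ is positive and decreasing by the preceding proof. Also $g<\Omega\rho$, since $H>0$. By (6),

$$0<r^nK=\int_r^R\tau^{n-1}(\kappa g-H)\,d\tau\le\kappa\Omega R^{n-1}(R-r)\rho(r).$$

So $K/\rho\to0$. Since $uv/\rho\to1/2$ and $s/\rho\to0$, the definitions give $H/\rho\to\kappa/(2R)$ and

$$\rho^{p-1}(\cos2\theta)^p=G/\rho\to\lambda.$$

Together with $\omega=(2K+g)/\rho$, this proves (9). Finally, $0<B/\rho\to(\ell-1)/(2R)$. ∎

## 5. The cooperative structure

Let $\gamma$ be the positive root of

$$p\gamma^2=n(\gamma+1).\tag{10}$$

Then $\gamma>n$, so

$$Q(z):=z^2-(\gamma+n)z+\gamma^2=(z-\gamma)^2+(\gamma-n)z>0\qquad(z>0).$$

Define

$$V=r^{\gamma+1}K.$$

In this section $\theta,r,\rho$ are independent variables, with $r,\rho>0$. The functions $H,D,g$ do not depend on $r$, and

$$\rho\,\partial_\rho H=\frac D2,\qquad\rho\,\partial_\rho K=\frac E2,\qquad\rho\,\partial_\rho g=pg,\qquad r\,\partial_rK=H-K.\tag{11}$$

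For fixed $\theta$, the set $\{\rho>0:H>0\}$ is an open half-line $S_\theta$. Let $\rho\in S_\theta$. On the half-line $\{r>0:K>0\}$ we have $\partial_rV=r^\gamma(H+\gamma K)>0$, and $V$ takes every value in $(0,\infty)$.

Thus $(\rho,V)\in S_\theta\times(0,\infty)$ are coordinates on $\{H>0,\ K>0\}$. In these coordinates $r$ increases with $V$. By the implicit function theorem, $r$ and its derivatives in $\rho$ and $V$ are continuous in $(\theta,\rho,V)$.

At points of this region where $E>0$, put

$$C=\frac{2(H+\gamma K)}E>0,\qquad\delta=\frac DE>0,\qquad W=\frac12r^\gamma\rho\,(C+1-n).$$

The definitions of $D$ and $E$, together with (10), give

$$\frac{2(\gamma+1)K}E=C+1-\delta,\qquad\frac{pg}E=\frac{n(\gamma+\delta-C)}{\gamma^2}.\tag{12}$$

Call a point *admissible* if $H$, $K$ and $B$ are positive. At such a point $E>0$ and $0<\delta<n$, by (2) and (3). By Lemmas 3 and 5, a bound state is admissible on all of $(0,R)$. Along it, (2) and (6) give $2rK'=D-nE$. With (7) and (12), this yields

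$$\frac{d\rho}{d\theta}=f,\qquad\frac{dV}{d\theta}=W.\tag{13}$$

**Lemma 7.** *Fix $\theta$ and use the coordinates $(\rho,V)$.*

1. *An admissible point remains admissible when $V$ is increased, or when $\rho$ is decreased within $S_\theta$.*
2. *At admissible points, $\left.\partial_\rho W\right|_V>0$. If $\cos2\theta\ne0$, then also $\left.\partial_Vf\right|_\rho\ge0$.*

*Proof.* In the coordinates $(r,\rho)$, let $X=r\partial_r-C\rho\,\partial_\rho$, defined where $E>0$. By (11), $XV=0$. So in the new coordinates $X=-C\rho\left.\partial_\rho\right|_V$. Also,

$$XH=-\frac{CD}2,\qquad XK=-(\gamma+1)K,\qquad Xg=-pCg.\tag{14}$$

*Statement 1.* The sign of $B$ is that of

$$\sigma=\frac{rB}\rho=\frac{rD}\rho-\frac n2\sin2\theta.$$

Increasing $V$ at fixed $\rho$ increases $r$, and hence $\sigma$.

At a zero of $\sigma$ we have $E=D/n>0$ and $\delta=n$. There (12) and (14) give

$$X\sigma=\frac r\rho(D-pCg)=\frac{rD}\rho\Big(1-\frac{C(\gamma+n-C)}{\gamma^2}\Big)=\frac{rD}{\rho}\,\frac{Q(C)}{\gamma^2}>0.$$

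So, at fixed $V$, the function $\rho\mapsto\sigma$ has negative derivative at each of its zeros. If it is positive at one point of $S_\theta$, it is therefore positive at all smaller points of $S_\theta$.

*Statement 2.* Differentiating (7) at fixed $\theta$ and $\rho$ gives

$$\partial_rf=\frac{2\kappa\rho\,(1-\cos2\theta)(\Omega+M)}{r^2\omega^2}\ge0.$$

This proves the assertion about $f$.

Next, apply $X$ to $CE=2(H+\gamma K)$, using $E=2K+g$ and (14):

$$E\,XC=-CD+2(\gamma+1)(C-\gamma)K+pC^2g.$$

By (12),

$$XC=-C\delta+(C-\gamma)(C+1-\delta)+\frac{nC^2(\gamma+\delta-C)}{\gamma^2}.$$

Since $X(r^\gamma\rho)=(\gamma-C)r^\gamma\rho$, it follows that

$$-\frac{2\,XW}{r^\gamma\rho}=(n-\delta)(\gamma-C)+C\delta-\frac{nC^2(\gamma+\delta-C)}{\gamma^2}.$$

Substitute $n(\gamma+\delta-C)=(n-\delta)(\gamma-C)+\delta(\gamma+n-C)$. The result is

$$-\frac{2\gamma^2\,XW}{r^\gamma\rho}=(n-\delta)(\gamma-C)^2(\gamma+C)+\delta\,C\,Q(C).$$

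The right side is positive because $0<\delta<n$ and $C>0$. Hence $XW<0$, that is, $\left.\partial_\rho W\right|_V>0$. ∎

## 6. Uniqueness

Suppose that $\mathcal I_k$ contains two values $y_1<y_2$. By Lemma 5, we can write the corresponding bound states as functions $r_i,\rho_i,V_i$ of $\theta\in(0,\theta_k)$, for $i=1,2$. We show that they are ordered, and that this is incompatible with their behavior at $\theta_k$.

**Step 1: $\rho_1<\rho_2$ and $V_1<V_2$ for small $\theta>0$.**

The first inequality holds because $\rho_i\to y_i^2$. By (6), $K(0+)=\frac1n(H-\kappa g)|_{r=0}$, and this is positive by Lemma 5. With (8), we obtain

$$\lim_{\theta\downarrow0}\frac{V_i(\theta)}{\theta^{\gamma+1}}=n^\gamma\Phi(y_i^2),\qquad\Phi(\rho)=\Big(\frac\rho D\Big)^{\gamma+1}(H-\kappa g)\Big|_{\theta=0}.$$

At $\theta=0$, the set of $\rho$ with $H-\kappa g>0$ is a half-line containing $y_1^2$ and $y_2^2$. On it, $g$ and $D$ are positive. Put $z=pg/D$. Using (10), (11) and $2(H-\kappa g)=D-ng$, we find

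$$\rho\,\Phi'(\rho)=\frac D2\Big(\frac\rho D\Big)^{\gamma+1}\big[1-(n+\gamma)z+\gamma^2z^2\big].$$

The bracket equals $z^2Q(1/z)>0$. So $\Phi(y_1^2)<\Phi(y_2^2)$, which proves the second inequality.

**Step 2: $\rho_1<\rho_2$ and $V_1<V_2$ on all of $(0,\theta_k)$.**

Suppose that one of these inequalities first fails at $\beta\in(0,\theta_k)$. For $\theta\in[\beta/2,\beta]$, consider the two segments

$$(\rho_1,V_1)\longrightarrow(\rho_1,V_2)\longrightarrow(\rho_2,V_2).$$

By Lemma 7(1) they consist of admissible points. Their union over $\theta\in[\beta/2,\beta]$ is compact. On it $r$ and $\omega$ are bounded below by positive constants. Hence, in the coordinates $(\rho,V)$, there is a constant $\Lambda$ with

$$|\partial_VW|\le\Lambda,\qquad|\partial_\rho f|\le\Lambda|\cos2\theta|^{p-1}.$$

By (13) and Lemma 7(2), for almost every $\theta\in[\beta/2,\beta]$,

$$\frac{d}{d\theta}(V_2-V_1)\ge W(\rho_1,V_2)-W(\rho_1,V_1)\ge-\Lambda(V_2-V_1),$$

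$$\frac{d}{d\theta}(\rho_2-\rho_1)\ge f(\rho_2,V_2)-f(\rho_1,V_2)\ge-\Lambda|\cos2\theta|^{p-1}(\rho_2-\rho_1).$$

The differences are absolutely continuous and both coefficients are integrable. By Gronwall's inequality, both differences are positive at $\beta$, a contradiction.

**Step 3: the two supports coincide.**

Let $T_1,T_2$ be the support radii. Regard the quantities $\lambda$ and $\ell$ of Lemma 6 as functions of $R$; both are strictly increasing. From $\rho_1<\rho_2$ and (9) we get $\lambda(T_1)\ge\lambda(T_2)$, so $T_1\ge T_2$.

For a bound state with support radius $R$, (9) gives $C\to2\kappa/\ell$. Therefore

$$\frac{W}{(\cos2\theta)^{p/(1-p)}}\to-\kappa A(R),\qquad A(R)=R^\gamma\lambda^{-1/(1-p)}\Big(1-\frac1\ell\Big).$$

Since $V_i\to0$ at $\theta_k$, integration yields

$$\lim_{\theta\uparrow\theta_k}\frac{V_i(\theta)}{\int_\theta^{\theta_k}(\cos2\phi)^{p/(1-p)}\,d\phi}=\kappa A(T_i).$$

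So $V_1<V_2$ implies $A(T_1)\le A(T_2)$.

By Lemma 6, both radii lie in the half-line $\{R:\ell\ge1\}$. On it, $1-1/\ell$ is nonnegative and strictly increasing, and

$$R\frac d{dR}\log\big(R^\gamma\lambda^{-1/(1-p)}\big)=\gamma-\frac{n-1}\ell>0.$$

Thus $A$ is strictly increasing there, and $T_1\le T_2$. We conclude that $T_1=T_2$. By (9),

$$r_2-r_1\to0\quad\text{and}\quad\rho_2/\rho_1\to1\qquad\text{as }\theta\uparrow\theta_k.\tag{15}$$

**Step 4: the contradiction.**

On $(k\pi,\theta_k)$, both $\sin2\theta$ and $\cos2\theta$ are positive. Also $M_2<M_1$, because $\rho_2>\rho_1$. By (4),

$$\omega_2-\omega_1=(M_1-M_2)\cos2\theta+\frac{\kappa\sin2\theta}{r_1r_2}(r_2-r_1).\tag{16}$$

Hence (7) gives

$$\frac d{d\theta}(r_2-r_1)\le-h\,(r_2-r_1),\qquad h=\frac{\kappa\sin2\theta}{r_1r_2\,\omega_1\omega_2}.$$

By (9), $h$ is bounded near $\theta_k$. So $e^{\int h}(r_2-r_1)$ is nonincreasing and tends to zero. It follows that $r_2\ge r_1$ near $\theta_k$, and then $\omega_2>\omega_1>0$ by (16).

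The bracket in (7) is positive, and is smaller for the second solution than for the first. Consequently

$$\frac d{d\theta}\log\frac{\rho_2}{\rho_1}>0\qquad\text{near }\theta_k.$$

Thus $\rho_2/\rho_1$ is greater than $1$ and increasing. This contradicts (15). Hence $\mathcal I_k$ has at most one element.

## 7. Proof of the theorem

**(a)** Proposition 4 and Section 6 show that $\mathcal I_k$ is a single point $x_k$. Lemma 3 shows that there are no other bound states, apart from changes of sign.

**(b)** By Proposition 4, the only boundary point of $\mathcal O_k$ is $x_k$, so $\mathcal O_k=(x_k,\infty)$. Lemma 3 gives $x_{k+1}\in\mathcal O_k$, hence $x_{k+1}>x_k$. By Lemma 2(3), the initial energy of $w_k$ is at least $c_0\sum_{j=1}^k1/L_j$. This sum diverges, so $x_k\to\infty$.

Let $x_{k-1}<x<x_k$. By (a) and Lemma 3, $R(x)=\infty$. Since $x\notin\mathcal O_k$, we have $\theta<\theta_k$ throughout. Lemma 2(2) gives $H<0$, and hence $s>0$, for $r>L_k$. As $H$ is nonincreasing, $w$ stays bounded away from the origin.

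If $k\ge1$, the angle passes $\theta_{k-1}$, because $x\in\mathcal O_{k-1}$. If $k=0$, it stays above $-\pi/4$. In both cases $|\theta-k\pi|<\pi/4$ for large $r$. By Lemma 2(1), there are exactly $k$ nodes.

**(c)** The upper bound $R_k\le L_k$ is Lemma 2(2). For the lower bound, the first zero of $s$ lies beyond $r_*$. After it, the angle traverses the $k$ sectors $|\theta-j\pi|<\pi/4$, $1\le j\le k$. In these sectors $\theta'\le\Omega+\kappa/r<2\Omega$. Hence $R_k>r_*+k\pi/(4\Omega)$.

By (9), $\cos2\theta\sim2(1-p)\lambda(R_k-r)$. Substituting into the last formula of (9) gives the stated asymptotics of $\rho=|w_k|^2$.

Finally, $s$ has exactly $2k$ zeros in $(0,R_k)$, all simple, and $w_k$ is $C^1$ away from these radii and $R_k$. Near $R_k$, the asymptotics give

$$F(s)\,|w_k|=O\big((R_k-r)^{-1+p/(2-2p)}\big),$$

which is integrable. So $w_k$ is absolutely continuous on $[0,\infty)$. In particular, it solves (1) both in distributions and in the extended sense of [6]. ∎
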